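\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Stable travelling waves in locally scaled Vicsek-type models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the kinetic PDE for Vicsek-type particles on a one-dimensional torus, with the interaction normalised by the number of neighbours (\emph{local scaling}). On the basis of simulations, Butt\`a, Goddard, Hodgson, Ottobre and Painter reported that this PDE homogenises in space and never produces travelling waves. We prove that it has travelling waves, and that they can attract an open set of initial data. Stable waves occur for positive definite interaction functions of arbitrarily short range and for herding functions whose slope is only slightly negative at its lowest. They coexist with exponentially stable ordered states. The proof rests on a criterion which, in a long-wave regime, reduces existence and stability to a static scalar equation. In that regime the criterion also shows that monotone herding makes the waves unstable. Finally, we construct small travelling waves for the herding and interaction functions used in the simulations.
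\end{abstract}

\section{Introduction}
A basic question about models of collective motion is whether a group that aligns its velocities also spreads out evenly, or instead organises into travelling bands. When each agent sees only its neighbours, the answer may depend on how the interaction is normalised. One can divide by the total number of agents (\emph{global scaling}) or, following Motsch and Tadmor \cite{MT}, by the number of neighbours (\emph{local scaling}). In the many-particle limit each choice gives a non-linear kinetic Fokker--Planck equation. As in \cite{BGHOP}, we call these the GS PDE and the LS PDE.

The two scalings were compared in \cite{BGHOP} for a version of the one-dimensional model of \cite{CBV}. Both PDEs have two space-homogeneous ordered states. For the GS PDE these states can lose stability at low noise, and travelling waves then appear. For the LS PDE the main finding of \cite{BGHOP} has two parts: the ordered states are always stable, and travelling waves are never produced. The evidence is numerical, supported by a linear stability criterion for large noise and by a formal spectral calculation.

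In this paper we show that the second statement fails in the class of models considered in \cite{BGHOP}. The LS PDE has exponentially stable travelling waves, so there are open sets of initial data which never mix in space. This happens in cases where the first statement is true, as we also prove. The waves therefore cannot be detected by linearising around the ordered states. They consist of alternating domains of left- and right-moving particles, whose boundaries travel at nearly the speed of sound.

The stable waves do not contradict the simulations of \cite{BGHOP}, which use an increasing herding function. Ours is not increasing, although its slope can be bounded below by any prescribed negative number. For the functions simulated in \cite{BGHOP} we prove that travelling waves exist, but we do not claim that they are stable. All our arguments are analytical.

The paper is organised as follows. Section \ref{sec:model} contains the model, the related literature and the main results. Section \ref{sec:prelim} sets up a rescaled equation. The waves are constructed in Section \ref{sec:exist}, their spectrum is studied in Section \ref{sec:spec}, and non-linear stability is proved in Section \ref{sec:nonlin}. In Section \ref{sec:examples} we exhibit herding functions which meet the stability criterion. Section \ref{sec:hopf} treats the functions used in \cite{BGHOP}. Two auxiliary lemmas are proved in the Appendix.

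\section{Model and Main Results}\label{sec:model}
\subsection{Description of the model}
The LS PDE for a probability density $f_t(x,v)$, with $x$ on the torus of length $L$ and $v\in\R$, is
\begin{equation}\label{nl}
\pa_t f=-v\,\pa_x f-\pa_v\{[G(M_f)-v]f\}+\sigma\pa_{vv}f,
\end{equation}
where $\sigma>0$ and
\begin{equation}\label{M}
M_f(x)=\frac{\iint \varphi(2\pi(x-x')/L)\,v'f(x',v')\,\dif x'\dif v'}{\iint \varphi(2\pi(x-x')/L)\,f(x',v')\,\dif x'\dif v'} .
\end{equation}
The GS PDE is obtained by dropping the denominator. As in \cite{BGHOP}, a \emph{herding function} is a smooth odd function $G$ with
\[
G(u)>u\ \text{ for }0<u<1,\qquad G(u)<u\ \text{ for }u>1 .
\]

We write the \emph{interaction function} $\varphi$ on $\T=\R/2\pi\mathbb Z$, so that its range is a fraction of the torus. Convolutions, inner products and Fourier coefficients on $\T$ are taken with respect to $\dif y/2\pi$. Throughout, $\varphi$ is even, non-negative and of bounded variation, with $\varphi_0=1$. Hence $|\varphi_k|\le\min(1,C/|k|)$. We call $\varphi$ \emph{positive definite} if $\varphi_k\ge0$ for every $k$. We set
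\[
\eps=\frac{2\pi\sqrt\sigma}{L}.
\]

The densities $\mu_\xi=L^{-1}(2\pi\sigma)^{-1/2}e^{-(v-\xi)^2/2\sigma}$, $\xi=0,\pm1$, are stationary, and $\mu_{\pm1}$ are the \emph{ordered states}. Let $\|f\|_\xi^2=\iint f^2/\mu_\xi$. A \emph{travelling wave} is a probability density solution $f_*(x-st,v)$ with $s\ne0$ and non-constant position marginal. We call it \emph{stable} if there are $C,\omega>0$ such that every probability density $f_0$ with $\|f_0-f_*\|_0$ small enough generates a global solution with
\[
\|f_t-f_*(\cdot-st-x_0,\cdot)\|_0\le Ce^{-\omega t}\|f_0-f_*\|_0
\]
for some $x_0$. We call it \emph{linearly unstable} if the linearised time-one map in the moving frame has an eigenvalue of modulus greater than one.

\subsection{Background, relation with literature and main results}
Equation \eqref{nl} was derived from a particle system in \cite{BFOZ}. For the GS PDE, Garnier, Papanicolaou and Yang \cite{GPY} related moving clusters to a linear instability of the ordered states. They also briefly discuss the normalised model. Travelling waves of the GS PDE are computed numerically in \cite{BGHOP,GH}.

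In the physics literature, bands are usually attributed to a coupling between density and order. When alignment does not depend on the density, the banding instability disappears at mean-field level and the homogeneous state appears to be a global attractor \cite{Peshkov}. Bands can then be restored by fluctuations \cite{Martin}, and part of the instability survives at finite neighbour number \cite{BBI}. On the rigorous side, \cite{BF} studies the stability of constant states of a local kinetic Vicsek equation, and \cite{Shv} proves relaxation to Maxwellians for several Fokker--Planck alignment models. We know of no earlier construction of travelling waves for \eqref{nl}, stable or not.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\varphi$ be positive definite, continuous and non-increasing on $[0,\pi]$, with $\varphi(\pi)=0$, and let $b>0$. There is $\eps_0>0$ such that, for all $\sigma$ and $L$ with $\eps<\eps_0$, there is a bounded herding function with
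\[
G'\ge-b,\qquad 0<G'(1)<1,
\]
for which the LS PDE has a stable travelling wave. Its speed is $\sqrt\sigma\,(1+O(\eps))$. The ordered states of the same equation are exponentially stable.
\end{theorem}

The tent functions $\varphi(y)=\frac{2\pi}{R}(1-|y|/R)_+$ are admissible for every $R\in(0,\pi]$. The condition on $\eps$ holds for any $\sigma$ when $L$ is large, and for $L=2\pi$ when $\sigma$ is small.

Theorem \ref{thm:main} follows from a general criterion. Let $g$ be smooth and let $m_0$ be a non-constant continuous solution of
\begin{equation}\label{static}
m=\varphi*g(m)\qquad\text{on }\T .
\end{equation}
Then $m_0$ is smooth, and the compact operator $T_0u=\varphi*(g'(m_0)u)$ on $L^2(\T)$ satisfies $T_0m_0'=m_0'$. We say that $m_0$ is \emph{non-degenerate} if the eigenvalue $1$ is algebraically simple.

\begin{theorem}\label{thm:crit}
Let $m_0$ be non-degenerate, and let $J$ be an open interval containing its range. There are $\eps_0>0$ and, for each $\eps<\eps_0$, a number $\delta_0(\eps)>0$ with the following property. If $\eps<\eps_0$, $0<a<\delta_0(\eps)\sqrt\sigma$ and $G(au)=a\,g(u)$ for $u\in J$, then the LS PDE has a travelling wave with
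\[
s=\sqrt\sigma\,(1+O(\eps)),\qquad M_{f_*}(x)=a\,[\,m_0(2\pi x/L)+O(\eps^2)\,].
\]
i) If $\varphi$ is positive definite and all other eigenvalues of $T_0$ are less than $1$, the wave is stable.\\
ii) If $T_0$ has an eigenvalue with real part greater than $1$, the wave is linearly unstable. This is always the case if $g'\ge0$ on $J$.
\end{theorem}

For positive definite $\varphi$ the spectrum of $T_0$ is real, so exactly one of \emph{i)} and \emph{ii)} applies. By \emph{ii)}, this construction cannot give Theorem \ref{thm:main} with $b=0$. The criterion also applies to cubic herding functions, of the type used in \cite{GPY}.

\begin{corollary}\label{cor:cubic}
Let $G(u)=\beta u-(\beta-1)u^3$ and $\varphi(y)=1+\cos y$. For each small enough $\eps$ and all large enough $\sigma$, with $L=2\pi\sqrt\sigma/\eps$, the LS PDE has a travelling wave which is stable if $\beta>3$ and linearly unstable if $2<\beta<3$.
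\end{corollary}

The next result concerns the functions simulated in \cite{BGHOP}, where the noise levels $1/4$ and $1/2$ and the values $\gamma=0.01,\,0.05$ are among those used.

\begin{theorem}\label{thm:hopf}
Let $L=2\pi$, $G(u)=\arctan(u)/\arctan(1)$ and $\varphi(y)=\frac1{2\gamma}\mathbf 1_{\{|y|\le2\pi\gamma\}}$, with $0<\gamma\le0.05$. For each small enough $\varrho>0$ there is $\sigma\in(1/4,1/2)$ for which the LS PDE has a travelling wave with $M_{f_*}(x)=\varrho\cos x+O(\varrho^2)$ and $\frac12<s/\sqrt\sigma<2$.
\end{theorem}

For the last claim of Theorem \ref{thm:main} we need a non-linear version of \cite[Proposition 2.2]{BGHOP}, with no condition on the noise.

\begin{proposition}\label{prop:ordered}
If $G'(1)\varphi_k<1$ for every $k\in\mathbb Z$, in particular if $|G'(1)|<1$, then for all $\sigma,L>0$ the states $\mu_{\pm1}$ are locally exponentially stable for the LS PDE in the norms $\|\cdot\|_{\pm1}$.
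\end{proposition}

\begin{note}
The following heuristic explains \eqref{static}; it is not used in the proofs. For small $\eps$ and $a/\sqrt\sigma$, the rescaled density and current fluctuations $r,j$ approximately solve
\[
\pa_tr+\eps\pa_yj=0,\qquad \pa_tj+\eps\pa_yr=-j+g(\varphi*j).
\]
A sound wave $r=j=U(y-\eps t)$ annihilates both left-hand sides, whatever its shape. The shape is then selected by $U=g(\varphi*U)$, which is \eqref{static} for $m=\varphi*U$. Equation \eqref{static} is the stationary neural field equation of Amari \cite{Amari}. The variable $r$ plays a role similar to that of linear adaptation, which is known to set neural field patterns in motion \cite{EFK}. \hfill$\Box$
\end{note}

\begin{note}
The existence and stability statements about waves hold for the GS PDE as well, with the same proofs. Proposition \ref{prop:ordered} does not carry over, because it uses the Galilean covariance of \eqref{M}. We leave open whether an increasing $G$ can produce stable waves of the LS PDE outside the regime of Theorem \ref{thm:crit}. \hfill$\Box$
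\end{note}

\section{Preliminaries on the rescaled equation}\label{sec:prelim}
{\bf Rescaling.} Let $G(au)=ag(u)$, $\delta=a/\sqrt\sigma$, and let $\nu$ be the standard Gaussian density. In the frame moving with speed $c\sqrt\sigma$ we set
\[
y=\frac{2\pi x}{L}-\eps ct,\qquad w=\frac v{\sqrt\sigma},\qquad f=\frac{\nu(w)}{L\sqrt\sigma}\,(1+\delta h(t,y,w)).
\]
Let $A=\pa_w$, $A^*=w-\pa_w$ and $N=A^*A$. The normalised Hermite polynomials satisfy $e_0=1$, $e_1=w$, $Ne_n=ne_n$ and $we_n=\sqrt{n+1}\,e_{n+1}+\sqrt n\,e_{n-1}$. We write $h=\sum h^{(n)}e_n$, $r=h^{(0)}$ and $j=h^{(1)}$. Then $M_f=a\,m[h]$, and \eqref{nl} becomes
\begin{equation}\label{resc}
\pa_th+B_ch=\mathcal G_\delta(h):=g(m[h])\,(e_1+\delta A^*h),
\end{equation}
where
\[
B_c=N+\eps(w-c)\pa_y,\qquad m[h]=\frac{\varphi*j}{1+\delta\,\varphi*r}.
\]
This equation also makes sense for $\delta=0$. We work in the space $X$ of functions $h\in L^2(\dif y/2\pi\otimes\nu)$ for which $r$ has mean zero; its norm corresponds to $\delta^{-1}\|\cdot\|_0$. Let $V=\{h\in X:Ah\in L^2\}$, with dual $V'$, and let $V^s$ consist of the functions with $s$ derivatives in $y$ belonging to $V$.

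\medskip\noindent
{\bf The evolution problem.} The energy estimate, applied to each Fourier mode, shows that $\pa_th+B_ch=\Psi\in L^2(0,T;V')$ is well posed in $C([0,T];X)\cap L^2(0,T;V)$. Convolution with $\varphi$ maps $L^2$ into $C(\T)$, and $A^*$ maps $X$ into $V'$. Hence $(h,\delta)\mapsto\mathcal G_\delta(h)\in V'$ is smooth on the open subset of $X\times\R$ where $1+\delta\varphi*r>0$. By contraction, \eqref{resc} has unique local solutions, which depend smoothly on the initial datum. They exist on any given time interval if they start close enough to an equilibrium. They preserve $f\ge0$, since $f$ solves a linear Fokker--Planck equation with bounded force. We will also use the following standard smoothing property.

\begin{lemma}\label{lem:compact}
For $t>0$ the operator $e^{-tB_c}$ is compact on $X$. The same holds for the semigroup generated by any bounded perturbation of $-B_c$.
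\end{lemma}

\noindent
{\bf The current response.} The next lemma is the first step of the classical continued fraction method \cite{Risken}.

\begin{lemma}\label{lem:resp}
Let $q\in\R\setminus\{0\}$ and $\re\lambda\ge0$. Then $\lambda+N+iqw$ is invertible on $L^2(\nu)$. The function $\chi(\lambda,q)=\langle(\lambda+N+iqw)^{-1}e_1,e_1\rangle$ vanishes at $\lambda=0$. For $\lambda\neq0$,
\[
\frac1{\chi}=Z(\lambda,q):=1+\lambda+\frac{q^2}\lambda+Q(\lambda,q),
\]
where, on the whole closed half-plane,
\begin{equation}\label{Q}
\re Q\ge0,\qquad |Q|\le q^2,\qquad|\pa_\lambda Q|\le q^2/2 .
\end{equation}
In particular $\re Z\ge1$ and $|\chi|\le1$. Moreover, $|\pa_\lambda\chi(-icq,q)|\le1+c^{-2}$ for $c>0$.
\end{lemma}

\begin{proof}
Since $w$ is infinitesimally $N$-bounded, the operator has compact resolvent. A null vector $h$ satisfies $\sum n|h^{(n)}|^2=0$, and then $qh^{(0)}=0$. So the operator is invertible.

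Let $C_q$ be the compression of $N+iqw$ to the span of $\{e_n\}_{n\ge2}$, and let $h^{\ge2}$ be the corresponding part of $h$. The equation $(\lambda+N+iqw)h=e_1$ reads
\begin{equation}\label{herm}
\begin{gathered}
\lambda h^{(0)}+iqh^{(1)}=0,\qquad (1+\lambda)h^{(1)}+iq(h^{(0)}+\sqrt2h^{(2)})=1,\\
(\lambda+C_q)h^{\ge2}=-i\sqrt2\,q\,h^{(1)}e_2 .
\end{gathered}
\end{equation}
Elimination gives the formula for $Z$, with $Q=2q^2\langle(\lambda+C_q)^{-1}e_2,e_2\rangle$. Now \eqref{Q} follows because $C_q-2$ is $m$-accretive. Finally, the Hermite matrix of the operator is symmetric, so $\pa_\lambda\chi=-\sum(h^{(n)})^2$. At $\lambda=-icq$ we have $\sum n|h^{(n)}|^2=\re\chi\le1$ and $h^{(0)}=h^{(1)}/c$, which gives the last bound.
\end{proof}

For $q=0$ we set $Q=0$ and $Z=1/\chi=1+\lambda$. We denote by $\chi(\lambda)$, $Z(\lambda)$ and $Q(\lambda)$ the Fourier multipliers on $\T$ obtained by evaluating these functions at $(\lambda_k,\eps k)$, where $\lambda_k=\lambda-ic\eps k$. Thus $(\lambda+B_c)h=Fe_1$, with $F=F(y)$, implies $j=\chi(\lambda)F$. Note that
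\begin{equation}\label{Z0}
Z_k(0)=1-ik\tau+Q_k(0),\qquad \tau:=\eps(c-1/c).
\end{equation}

\begin{lemma}\label{lem:stat}
Let $(\eps,c)$ range over a compact subset of $(0,\infty)^2$. If $F\in H^1(\T)$ and $|\delta|\,\|F\|_{H^1}$ is small enough, then
\begin{equation}\label{stat}
B_ch=F\,(e_1+\delta A^*h)
\end{equation}
has a unique solution $h\in V$. It satisfies $1+\delta h\ge0$, and $h\in V^s$ whenever $F\in H^s$, $s=1,2,\dots$. As an element of $V$, the solution is jointly continuous in $(F,\eps,c,\delta)$, is $C^1$ in $(F,c,\delta)$, and is analytic in $F$ with locally uniform bounds.
\end{lemma}

Let $\Theta(m,c,\delta)=m[h]$, where $h$ solves \eqref{stat} with $F=g(m)$. Convolution with $\varphi$ gains one derivative, so $\Theta$ is a $C^1$ map into $H^1$ wherever the denominator is positive, and its fixed points are smooth. For $\delta>0$, every non-constant fixed point gives a travelling wave. Indeed, the $e_0$ component of \eqref{stat} is $\pa_yj=c\,\pa_yr$, so $r$ is non-constant whenever $m[h]$ is.

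\section{Construction of the travelling waves}\label{sec:exist}
Here we prove the existence part of Theorem \ref{thm:crit}. The waves, and solutions close to them, have $m[h]$ with values in $J$. We may therefore assume that $G(au)=ag(u)$ for every $u$.

\medskip\noindent
{\em Step 1: $\delta=0$.} In this case $\Theta=\varphi*\chi(0)g(m)$. We use $\tau\in[-\eps,\eps]$ in place of $c>0$ as an unknown, and consider
\[
\mathcal F_\eps(m,\tau)=\big(m-\varphi*\chi(0)g(m),\ \langle m-m_0,m_0'\rangle\big)\in H^1\times\R .
\]
By \eqref{Q} and \eqref{Z0}, $|\chi_k(0)-1|\le|k\tau|+\eps^2k^2$. Since $m_0$ is smooth, $\mathcal F_\eps(m_0,0)=O(\eps^2)$. Since $|\chi|\le1$ and $\varphi_k\to0$, we also have $\sup_k|\varphi_k(\chi_k(0)-1)|\to0$ as $\eps\to0$.

Next, $\dif\tau/\dif c=\eps(1+c^{-2})$, so Lemma \ref{lem:resp} gives
\[
|\pa_\tau\chi_k(0)|\le|k|,\qquad \pa_\tau\chi_k(0)=\chi_k(0)^2\big(ik+O(\eps^2|k|^3)\big).
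\]
The multipliers $\varphi_k\pa_\tau\chi_k(0)$ are therefore uniformly bounded, and converge for each $k$ to $ik\varphi_k$. Recall that $\varphi*\pa_yg(m_0)=m_0'$. It follows that, as $\eps\to0$ and $m\to m_0$ in $H^1$, the derivative $D\mathcal F_\eps(m,\tau)$ converges in norm, uniformly in $|\tau|\le\eps$, to
\[
\mathcal J(u,t)=\big((I-T_0)u-t\,m_0',\ \langle u,m_0'\rangle\big).
\]
This operator is Fredholm of index zero. It is injective by non-degeneracy, hence invertible. For small $\eps$, the map $\mathrm{id}-\mathcal J^{-1}\mathcal F_\eps$ is then a contraction of a ball of radius $C\eps^2$ about $(m_0,0)$. We obtain a zero $(m_\eps,\tau_\eps)$ with
\begin{equation}\label{wave}
\|m_\eps-m_0\|_{H^1}+|\tau_\eps|\le C\eps^2,\qquad c_\eps=1+O(\eps).
\end{equation}
Because $|\chi|\le1$, the fixed point equation bounds $m_\eps$ in every $H^s$, uniformly in $\eps$. By interpolation, $m_\eps\to m_0$ in every $H^s$. We call $h_\eps$ the corresponding equilibrium of \eqref{resc}.

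\medskip\noindent
{\em Step 2: $\delta>0$.} Fix a small $\eps$. The derivative $D\mathcal F_\eps(m_\eps,\tau_\eps)$ is invertible and $\Theta$ is $C^1$. The implicit function theorem gives fixed points $m_{\eps,\delta}$, speeds $c_{\eps,\delta}$ and equilibria $h_{\eps,\delta}\in V$ for small $\delta$, all continuous in $\delta$. If $\delta_0(\eps)$ is small enough, they still satisfy \eqref{wave}. These are the required waves.

\section{Linear Stability Analysis}\label{sec:spec}
In this section $\delta=0$ and $c=c_\eps$. The linearisation of \eqref{resc} around $h_\eps$ is
\[
\cL_\eps h=-B_ch+p\,(\varphi*j)\,e_1,\qquad p=g'(m_\eps).
\]
By Lemma \ref{lem:compact} it generates a compact semigroup, so its spectrum consists of eigenvalues. Translation invariance gives $\cL_\eps\pa_yh_\eps=0$.

\subsection{The stable case}
\begin{proposition}\label{prop:spec}
Under the assumptions of Theorem \ref{thm:crit} i), for small $\eps$, zero is an algebraically simple eigenvalue of $\cL_\eps$, and there is no other eigenvalue with $\re\lambda\ge0$.
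\end{proposition}

\begin{proof}
Let $S$ be the multiplier $\sqrt{\varphi_k}$, and set $K=SpS$ and $K_0=Sg'(m_0)S$. These operators are compact and self-adjoint, and $K\to K_0$ in norm. The operators $K_0$ and $T_0$ have the same non-zero eigenvalues, with the same multiplicities. So the top eigenvalue of $K_0$ is $1$ and is simple. Its eigenvector $z^0=S\pa_yg(m_0)$ is real, non-zero and has mean zero.

Let $\re\lambda\ge0$ and $\cL_\eps h=\lambda h$. Then $(\lambda+B_c)h=p(\varphi*j)e_1$, so $z=Sj$ satisfies
\begin{equation}\label{eig}
z=\chi(\lambda)Kz .
\end{equation}
If $z=0$ then $\varphi*j=0$, and so $h=0$. For each $k$, either $z_k=0$ or $Z_k(\lambda)z_k=(Kz)_k$. Moreover $\re Z_k\ge1+\re Q_k$. Multiplying by $\bar z_k$ and summing, we find
\begin{equation}\label{energy}
\langle(I-K)z,z\rangle+\re\langle Q(\lambda)z,z\rangle\le0 .
\end{equation}

Let $z^\eps=S\pa_y\chi(0)g(m_\eps)$ be the vector associated with $\pa_yh_\eps$. It converges to $z^0$ in every $H^s$, and $Z(0)z^\eps=Kz^\eps$. By \eqref{Z0} and \eqref{wave}, $|Z_k(0)-1|\le C\eps^2k^2$. Hence
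\begin{equation}\label{zstar}
\|(I-K)z^\eps\|\le C\eps^2,\qquad\langle(I-K)z^\eps,z^\eps\rangle=-\re\langle Q(0)z^\eps,z^\eps\rangle .
\end{equation}
The spectral gap of $K_0$ gives $\kappa>0$ such that, for small $\eps$,
\begin{equation}\label{gap}
\langle(I-K)\zeta,\zeta\rangle\ge\kappa\|\zeta\|^2\qquad\text{whenever }\zeta\perp z^\eps .
\end{equation}
By \eqref{energy} and \eqref{gap}, no eigenfunction has $z\perp z^\eps$. The eigenspace is therefore one-dimensional, and we can normalise $z=z^\eps+\zeta$ with $\zeta\perp z^\eps$. All constants below are independent of $\eps$ and $\lambda$.

\medskip\noindent
{\em Step 1: $\zeta$ is small.} We expand \eqref{energy} and discard the non-negative term $\re\langle Q(\lambda)\zeta,\zeta\rangle$. Using \eqref{Q}, \eqref{zstar} and \eqref{gap}, we get
\[
\kappa\|\zeta\|^2\le C\eps^2\|\zeta\|+|\langle(Q(\lambda)-Q(0))z^\eps,z^\eps\rangle|\le C\eps^2\|\zeta\|+C\eps^2\min(1,|\lambda|).
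\]
Hence
\begin{equation}\label{small}
\|\zeta\|+\|(I-K)z\|\le C\eps^2+C\eps\min(1,|\lambda|)^{1/2}.
\end{equation}

\noindent
{\em Step 2: $\lambda=o(\eps)$.} Fix $n\ge1$ with $z^0_{\pm n}\ne0$. By \eqref{small}, $|z_{\pm n}|$ is bounded below for small $\eps$. Then \eqref{eig} forces $\lambda_{\pm n}\ne0$, and
\[
(Z_k(\lambda)-1)z_k=-((I-K)z)_k,\qquad k=\pm n .
\]
Write $\lambda=\eps\Lambda$ and divide by $\eps$. By \eqref{Q} and \eqref{small},
\[
\Big|\Lambda\mp icn+\frac{n^2}{\Lambda\mp icn}\Big|\le C\eps+C\min(1,\eps|\Lambda|)^{1/2}
\]
for both signs. The right-hand side is bounded, so $\Lambda$ is bounded. The right-hand side therefore tends to zero with $\eps$. Since $c\to1$, every limit point of $\Lambda$ solves both equations $\Lambda^2\mp2in\Lambda=0$. Thus $\Lambda\to0$, uniformly over all eigenvalues with $\re\lambda\ge0$.

\medskip\noindent
{\em Step 3: only the translation mode remains.} By Step 2, $\lambda_k\neq0$ for all $k\ne0$ when $\eps$ is small. Put $H(\lambda)=(Z(\lambda)-Z(0))/\lambda$ and $H(0)=Z'(0)$. For $k\ne0$, \eqref{Q} gives
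\[
H_k(\lambda)=1+\frac1{c^2+ic\Lambda/k}+O(\eps^2k^2).
\]
Consequently $H(\lambda)z^\eps\to2z^0$ in $L^2$.

Suppose that the proposition fails along a sequence $\eps\to0$. We claim that there is $u\perp z^\eps$ with
\begin{equation}\label{chain}
(Z(\lambda)-K)u=-H(\lambda)z^\eps .
\end{equation}
If there is an eigenvalue $\lambda\ne0$, take $u=\zeta/\lambda$. Otherwise there is $\tilde h$ with $\cL_\eps\tilde h=\pa_yh_\eps$, and we take $\lambda=0$. With $F=\pa_yg(m_\eps)$ we have $\pa_yh_\eps=B_c^{-1}Fe_1$, so
\[
\tilde h=B_c^{-1}\big[p(\varphi*\tilde j)e_1\big]-B_c^{-2}Fe_1,\qquad \tilde j=\chi(0)\big[p(\varphi*\tilde j)\big]+\chi'(0)F .
\]
Since $\chi'=-\chi^2Z'$, the vector $S\tilde j$ solves \eqref{chain}. Subtracting a multiple of $z^\eps$ proves the claim.

Pair \eqref{chain} with $u$. Since $\re Z\ge1$, \eqref{gap} yields $\|u\|\le C$. Now pair \eqref{chain} with $z^\eps$. Using $Z(\lambda)-K=(I-K)+(Z(0)-I)+\lambda H(\lambda)$, we obtain
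\[
|\langle H(\lambda)z^\eps,z^\eps\rangle|\le\|u\|\,\|(Z(\lambda)^*-K)z^\eps\|\le C(\eps^2+|\lambda|)\longrightarrow0 .
\]
The left-hand side tends to $2\|z^0\|^2>0$, a contradiction.
\end{proof}

\subsection{The unstable case}
\begin{proposition}\label{prop:unst}
If $T_0$ has an eigenvalue with real part greater than $1$, then for small $\eps$ the operator $\cL_\eps$ has an eigenvalue with positive real part. If $m_0$ is non-degenerate and $g'(m_0)\ge0$, then $T_0$ has such an eigenvalue.
\end{proposition}

\begin{proof}
Let the eigenvalue be $1+\lambda^0$. Take a closed disc about $\lambda^0$, contained in $\{\re\lambda>0\}$, so small that $I-T_0/(1+\lambda)$ is invertible on its boundary. The compact operators $T_\eps(\lambda)u=\varphi*\chi(\lambda)(pu)$ are analytic in $\lambda$. They converge in norm to $T_0/(1+\lambda)$, uniformly on the disc, because $\chi_k(\lambda)\to1/(1+\lambda)$ for each $k$, $|\chi|\le1$ and $\varphi_k\to0$.

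Suppose that $I-T_\eps(\lambda)$ is invertible throughout the disc along a sequence $\eps\to0$. The maximum principle then bounds its inverse at $\lambda^0$ uniformly. This makes the limit invertible at $\lambda^0$, which is false. So $u=T_\eps(\lambda)u$ for some $\lambda$ in the disc and some $u\ne0$. The function $(\lambda+B_c)^{-1}(pu\,e_1)$ is an eigenfunction of $\cL_\eps$.

For the second claim we adapt the classical argument for scalar reaction--diffusion equations \cite{CH}. Let $p_0=g'(m_0)\ge0$. The self-adjoint operator $Pu=\sqrt{p_0}\;\varphi*(\sqrt{p_0}\,u)$ has the same non-zero eigenvalues and multiplicities as $T_0$, and it fixes $u_0=\sqrt{p_0}\,m_0'$. Its kernel is non-negative, so $\langle P|u_0|,|u_0|\rangle\ge\|u_0\|^2$. If no eigenvalue exceeded $1$, then $|u_0|$ would be an eigenvector, and simplicity would give $u_0=\pm|u_0|$. Then $m_0'=\varphi*(\sqrt{p_0}\,u_0)$ would not change sign. This is impossible for a non-constant periodic function.
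\end{proof}

\section{Non-linear stability}\label{sec:nonlin}
\begin{proof}[End of the proof of Theorem \ref{thm:crit}]
Fix a small $\eps$. Let $U_\delta$ be the time-one map of the linearisation around $h_{\eps,\delta}$, in the frame of speed $c_{\eps,\delta}$. In particular $U_0=e^{\cL_\eps}$, which is compact.

\medskip\noindent
{\em Step 1: $U_\delta\to U_0$ in norm.} In the frame of speed $c_\eps$ the linearised equation is
\[
\pa_th+B_{c_\eps}h=D\mathcal G_\delta\big(h_{\eps,\delta}(\cdot-\vartheta_\delta t)\big)h,\qquad\vartheta_\delta=\eps(c_{\eps,\delta}-c_\eps)\to0 .
\]
The coefficient converges to $D\mathcal G_0(h_\eps)$ as an operator from $X$ to $V'$, uniformly for $t\in[0,1]$. By the energy estimate, the time-one map of this equation converges to $U_0$ in norm. It differs from $U_\delta$ by a translation through $\vartheta_\delta$. Translations tend strongly to the identity and $U_0$ is compact, so the claim follows.

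\medskip\noindent
{\em Step 2: the spectrum of $U_\delta$.} In case \emph{ii)}, $U_0$ has an isolated eigenvalue of finite multiplicity outside the closed unit disc, and it persists for small $\delta$. This proves \emph{ii)}.

In case \emph{i)}, Proposition \ref{prop:spec} and compactness show that $1$ is a simple eigenvalue of $U_0$, and that the rest of the spectrum lies in a disc of radius less than $1$. For small $\delta$, the operator $U_\delta$ therefore has one simple eigenvalue near $1$, with the rest of its spectrum in such a disc. Writing $h_*=h_{\eps,\delta}$, we have $U_\delta\pa_yh_*=\pa_yh_*\neq0$. So that eigenvalue is exactly $1$. Let $\Pi$ be its spectral projection, and fix an integer $T$ with $\|U_\delta^T(I-\Pi)\|\le1/4$.

\medskip\noindent
{\em Step 3: iteration.} We use the usual argument for a manifold of equilibria \cite{Henry}. The time-$T$ map $\Phi$ of \eqref{resc} is smooth near $h_*$ and commutes with translations. For small $u\in X$, define $\vartheta=O(\|u\|)$ by $\Pi u=\vartheta\,\pa_yh_*$. Since $h_*$ is smooth in $y$,
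\[
\Phi(h_*+u)-h_*(\cdot+\vartheta)=U_\delta^T(I-\Pi)u+O(\|u\|^2).
\]
The right-hand side has norm at most $\|u\|/2$. We translate back and repeat. The solution exists for all times, its distance from the translated wave halves at each step, and the shifts are summable at the same rate. Lipschitz dependence on the data covers the intermediate times. This proves \emph{i)}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ordered}]
Let $\xi=\pm1$. Replacing $f$ by $f(t,x+\xi t,v+\xi)$ changes $M_f$ into $M_f-\xi$. We thus obtain \eqref{resc} with $a=1$, $c=0$ and $g(u)=G(\xi+u)-\xi$, and $\mu_\xi$ becomes $h=0$. The linearisation is $h\mapsto-B_0h+G'(1)(\varphi*j)e_1$. It generates a compact semigroup and is diagonal in $k$. The $k$-th mode of an eigenfunction satisfies
\[
\re\lambda\,\|h_k\|^2+(1-G'(1)\varphi_k)\,|h_k^{(1)}|^2+\sum_{n\ge2}n|h_k^{(n)}|^2=0 .
\]
If $\re\lambda\ge0$, then $h_k^{(n)}=0$ for all $n\ge1$. The $e_1$ component of the equation gives $kh_k^{(0)}=0$, while $h_0^{(0)}=0$ by the definition of $X$. Hence the linearised time-one map has spectral radius less than $1$. Step 3 above, with $\Pi=0$, concludes the proof.
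\end{proof}

\section{Choice of the herding function}\label{sec:examples}
It remains to find solutions of \eqref{static} to which Theorem \ref{thm:crit} \emph{i)} applies. We start from a step non-linearity. For such non-linearities, stability reduces to a finite matrix indexed by the interfaces; this idea is due to Amari \cite{Amari}, and \cite{KKO} treats periodic patterns. Here the repulsion between interfaces comes from a small negative slope of $g$, since $\varphi$ itself is non-negative.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may decrease $b$ as we please. Let $R\in(0,\pi]$ be such that $\varphi$ is positive exactly on $(-R,R)$. Set $n=\lfloor\pi/R\rfloor$ and $\ell=\pi/n$, so that
\[
R\le\ell<2R .
\]
Let $y_i=i\ell$ for $0\le i<2n$. Take a smooth odd function $\theta$ which is concave on $[0,\infty)$ and equal to $1$ on $[1,\infty)$, and set
\[
g(u)=\theta(u/\eta)-bu .
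\]
Since $\varphi$ is continuous and positive definite, $\sum\varphi_k<\infty$. Define the continuous even kernel $\psi$ by $\psi_k=\varphi_k/(1+b\varphi_k)$. Then \eqref{static} is equivalent to $m=\psi*\theta(m/\eta)$, and
\begin{equation}\label{psi}
\psi=\varphi-b\,\varphi*\varphi+O(b^2)\qquad\text{uniformly on }\T .
\end{equation}

\noindent
{\em Step 1: sharp interfaces.} Let $\bar m=\psi*\operatorname{sgn}\sin(n\,\cdot)$. This function is odd and satisfies $\bar m(y+\ell)=-\bar m(y)$. Its derivative is
\[
\bar m'(y)=\frac1\pi\sum_i(-1)^i\psi(y-y_i).
\]
For $b=0$ and $y\in[0,\ell/2]$ we have $\pi\bar m'(y)=\varphi(y)-\varphi(y-\ell)\ge0$, and $\bar m'(0)>0$. Moreover $\bar m(\ell/2)<1$, because $R>\ell/2$. By \eqref{psi}, for small $b$ we still have
\[
\bar m'(0)>0,\qquad\bar m>0\ \text{ on }(0,\ell),\qquad(1+b)\max\bar m<1 .
\]

The circulant matrix $W=(\psi(y_i-y_{i'}))_{i,i'}$ has eigenvalues $W_l=\sum_i\psi(y_i)\cos(\pi il/n)$, $0\le l<2n$. In particular $W_n=\pi\bar m'(0)$. The function $\varphi$ vanishes at every $y_i\ne0$. Among these points, $\varphi*\varphi$ is positive at $\pm\ell$ and vanishes at all the others. Hence \eqref{psi} gives
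\[
W_n-W_l=b\,(\varphi*\varphi)(\ell)\sum_{y_i=\pm\ell}\big(1+\cos(\pi l/n)\big)+O(b^2).
\]
This is positive for all $l\ne n$ when $b$ is small. We fix such a $b$.

\medskip\noindent
{\em Step 2: smoothing.} Let $\mathcal U$ be a small closed $C^1$ ball about $\bar m$, within the functions that have the two symmetries of $\bar m$. For $m\in\mathcal U$ and small $\eta$, the derivative of $\theta(m/\eta)$ consists of $2n$ bumps. The $i$-th bump has constant sign, has integral $2(-1)^i$, and is supported within $O(\eta)$ of $y_i$. Since $\psi$ is uniformly continuous, $\psi*\theta(m/\eta)\to\bar m$ in $C^1$ as $\eta\to0$, uniformly on $\mathcal U$. The derivatives of these functions are equicontinuous. Schauder's theorem gives solutions $m^\eta\in\mathcal U$ of \eqref{static}, and $m^\eta\to\bar m$ in $C^1$.

\medskip\noindent
{\em Step 3: the spectrum of $T_0$ for $m_0=m^\eta$.} We have $g'(m^\eta)=p_\eta-b$, where $p_\eta=\eta^{-1}\theta'(m^\eta/\eta)\ge0$. By Step 2, $p_\eta\,\dif y$ converges weakly to the measure with mass $2/\bar m'(0)$ at each $y_i$. With $S$ and $K_0$ as in Section \ref{sec:spec},
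\begin{equation}\label{factor}
I-K_0=(I+bS^2)^{1/2}(I-\tilde K_\eta)(I+bS^2)^{1/2},
\end{equation}
where
\[
\tilde K_\eta=\int_\T p_\eta(y)\,\langle\cdot,\phi_y\rangle\phi_y\,\frac{\dif y}{2\pi},\qquad \phi_y=\sum_k\sqrt{\psi_k}\,e^{ik(\cdot-y)} .
\]
The map $y\mapsto\phi_y$ is continuous into $L^2$, and $\langle\phi_y,\phi_{y'}\rangle=\psi(y-y')$. Therefore $\tilde K_\eta$ converges in norm to $W_n^{-1}\sum_i\langle\cdot,\phi_{y_i}\rangle\phi_{y_i}$. The non-zero eigenvalues of this limit are those of $W/W_n$, so by Step 1 its top eigenvalue is $1$ and is simple.

For small $\eta$, the operator $\tilde K_\eta$ thus has exactly one eigenvalue near $1$, and all the others are less than $1$. Translation invariance gives $I-K_0$ a non-trivial kernel, so that eigenvalue equals $1$. By \eqref{factor}, $I-K_0$ is non-negative with a one-dimensional kernel. Hence $m^\eta$ is non-degenerate and satisfies the assumption of Theorem \ref{thm:crit} \emph{i)}.

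\medskip\noindent
{\em Step 4: the herding function.} Fix a small $\eta<1/(1+b)$ and a number $u_*$ with $\max m^\eta<u_*<1/(1+b)$. Since $\theta(t)\ge\min(t,1)$ for $t\ge0$, we have $u<g(u)<1$ on $(0,u_*]$. Apply Theorem \ref{thm:crit} with $J=(-u_*,u_*)$. Given $\sigma$ and $L$ with $\eps<\eps_0$, set $a=\min(1,\delta_0(\eps)\sqrt\sigma/2)$ and
\[
G(u)=a\,g(u/a)\qquad\text{for }|u|\le au_* .
\]
On this interval $G'\ge-b$, and at its right end $au_*<G(au_*)<1$. We can therefore extend $G$ to a bounded herding function with $G'\ge-b$ and $0<G'(1)<1$. Theorem \ref{thm:crit} gives the stable wave, and Proposition \ref{prop:ordered} gives the stability of $\mu_{\pm1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cubic}]
Take $a=1$ and $g=G$. Here $\varphi_{\pm1}=1/2$ and $\varphi_k=0$ for $|k|\ge2$. For $\beta>2$, the function $m_0=\varrho\cos y$ solves \eqref{static} when $(\beta-1)\varrho^2=\frac43(\beta-2)$. Then $g'(m_0)=\beta-4(\beta-2)\cos^2y$. The range of $T_0$ lies in the span of $1,\cos y,\sin y$. These are eigenfunctions, with eigenvalues $4-\beta$, $3-\beta$ and $1$ respectively. The claim follows from Theorem \ref{thm:crit}.
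\end{proof}

\section{Waves for the simulated herding and interaction functions}\label{sec:hopf}
The waves of Theorem \ref{thm:hopf} bifurcate from the disordered state $\mu_0$. We first exclude resonances with higher modes.

\begin{lemma}\label{lem:nores}
If $q^2\ge1/2$, $c>0$ and $Z(-icq,q)$ is real, then $Z(-icq,q)>1.3$.
\end{lemma}

\begin{proof}
Rescale the solution of \eqref{herm} so that $h^{(1)}=1$. Then $Q=i\sqrt2\,qh^{(2)}$ and
\[
E:=Z-1=\re Q=\sum_{n\ge2}n|h^{(n)}|^2 .
\]
Since $\im Z=0$, we have $|c-1/c|=|\im Q|/|q|\le\sqrt E$. Hence $c^2\le2+E$. The $e_2$ component of \eqref{herm} is
\[
(2-icq)h^{(2)}+iq(\sqrt2+\sqrt3h^{(3)})=0 .
\]
The Cauchy--Schwarz inequality gives $2\le E\,(2/q^2+c^2/2+1)\le E\,(6+E/2)$. This forces $E>0.3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hopf}]
Take $a=1$ and $g=G$, so that $\eps=\sqrt\sigma$ and $\delta=1/\eps$. Let $(\eps,c)$ range over the rectangle $\mathcal P=[1/2,1/\sqrt2]\times[1/2,2]$. By Lemma \ref{lem:stat}, $\Theta$ is defined and smooth for small $m\in H^1$, uniformly on $\mathcal P$, and is continuous in $(\eps,c)$. It vanishes at $m=0$. Its derivative there is the multiplier $d_k\chi_k(0)$, where $d_k=G'(0)\varphi_k$. We have
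\[
d_k\le d_0=\frac4\pi<1.3,\qquad d_1=\frac4\pi\,\frac{\sin2\pi\gamma}{2\pi\gamma}\ge\frac{10(\sqrt5-1)}{\pi^2}>\frac54 .
\]

For $k\neq\pm1$, the number $1-d_k\chi_k(0)$ does not vanish on $\mathcal P$. For $k=0$ this is because $d_0\ne1$, and for $|k|\ge2$ it follows from Lemma \ref{lem:nores}. Since $d_k\to0$, these numbers are bounded away from zero.

Write $m=\varrho\cos y+m^\perp$, where $m^\perp$ has no modes $k=\pm1$. By contraction, the components $k\ne\pm1$ of $m=\Theta$ determine $m^\perp=O(\varrho^2)$, continuously in $(\eps,c)$. After division by $\varrho/2$, the component $k=1$ becomes
\begin{equation}\label{red}
\chi_1(0)\,\Delta(\eps,c)+O(\varrho)=0,\qquad\Delta=1-d_1-i\eps(c-1/c)+Q_1(0).
\end{equation}
The component $k=-1$ is its complex conjugate. We examine $\Delta$ on the boundary of $\mathcal P$, using $|Q_1(0)|\le\eps^2$.
\begin{itemize}
\item On $c=1/2$ we have $\im\Delta>0$, and on $c=2$ we have $\im\Delta<0$.
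\item On $\eps=1/2$ we have $\re\Delta\le5/4-d_1<0$.
\item On $\eps=1/\sqrt2$, Lemma \ref{lem:nores} shows that $\Delta\notin(-\infty,0]$.
\end{itemize}
Thus one side joins the upper and lower half-planes through the left half-plane, while the other three avoid $(-\infty,0]$. The winding number of $\Delta$ is therefore $\pm1$. As $\chi_1(0)$ does not vanish on $\mathcal P$, the left-hand side of \eqref{red} has the same winding number for small $\varrho$. It has a zero in the interior of $\mathcal P$, and this zero gives the required wave.
\end{proof}

\appendix
\section{Auxiliary results}
\begin{proof}[Proof of Lemma \ref{lem:compact}]
On the $k$-th mode, $B_c$ acts as $B=N+iqw$ plus an imaginary constant, with $q=\eps k$. Each $e^{-tB}$ is a compact contraction, because the semigroup is analytic with compact resolvent. It suffices to show that $\|e^{-tB}\|\to0$ as $|q|\to\infty$.

Let $u(t)=e^{-tB}u(0)$ with $\|u(0)\|=1$. The identity $(A+iq)B=(B+1)(A+iq)$ gives, for $t_1<t_2$,
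\[
|q|\,(1-e^{-(t_2-t_1)})\,\|u(t_2)\|\le\|Au(t_1)\|+\|Au(t_2)\| .
\]
Since $\int_0^\infty\|Au\|^2\le1/2$, we can choose $t_1\le t/3$ and $t_2\in[2t/3,t]$ with $\|Au(t_i)\|^2\le3/(2t)$. Hence $\|e^{-tB}\|\le C_t/|q|$. The statement on bounded perturbations follows from Duhamel's formula.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stat}]
Consider $B_ch=\Psi\in V'$ one mode at a time. It is uniquely solvable, by the argument of Lemma \ref{lem:resp} for $k\neq0$ and trivially for $k=0$. The energy identity gives $\sum_nn|h_k^{(n)}|^2\le|\langle\Psi_k,h_k\rangle|$. For $k\ne0$, the $e_1$ component of the equation gives
\[
|h_k^{(0)}|\le C\big(|\Psi_k^{(1)}|+|h_k^{(1)}|+|h_k^{(2)}|\big),
\]
uniformly in $k$, because $|\eps k|\ge\eps$. So $B_c^{-1}:V'\to V$ is uniformly bounded. It is strongly continuous in $(\eps,c)$ and commutes with $\pa_y$.

The operator $h\mapsto FA^*h$ is bounded from $V$ to $X$, and between the corresponding spaces with one derivative in $y$, with norm at most $C\|F\|_{H^1}$. A Neumann series then inverts $B_c-\delta FA^*$. This gives existence, uniqueness, analyticity in $(F,\delta)$, and joint continuity with values in $V^1$. Taking difference quotients in $y$ in \eqref{stat} gives $h\in V^s$ by induction. The partial derivatives in $c$, in $\delta$ and in a direction $F_1$ are obtained by applying $(B_c-\delta FA^*)^{-1}$ to
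\[
\eps\,\pa_yh,\qquad FA^*h,\qquad F_1(e_1+\delta A^*h).
\]
They are continuous with values in $V$. The last one is continuous in operator norm, because the embedding $H^1\subset C(\T)$ is compact.

Finally, let $\delta\neq0$. The function $u=\nu(1+\delta h)$ is stationary for a linear Fokker--Planck equation with bounded force. The semigroup $P_t$ of that equation preserves positivity and mass. Hence $P_t|u|\ge|u|$, and the two sides have equal mass, so $|u|$ is stationary too. Once normalised, $|u|$ gives a solution of \eqref{stat} in $V$. Uniqueness shows that $u\ge0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Amari} S. Amari, Dynamics of pattern formation in lateral-inhibition type neural fields, \emph{Biol. Cybern.} 27 (1977).
\bibitem{BBI} A. Bera, H.-H. Boltz and T. Ihle, Beyond additivity: mean-field kinetic theory of multi-body interactions in active matter, arXiv:2612.13029 (2026).
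\bibitem{BF} \'E. Bouin and A. Frouvelle, Quantitative stability of constant equilibria in a non-linear alignment model of self-propelled particles, arXiv:2604.05927 (2026).
\bibitem{BFOZ} P. Butt\`a, F. Flandoli, M. Ottobre and B. Zegarlinski, A non-linear kinetic model of self-propelled particles with multiple equilibria, \emph{Kinet. Relat. Models} 12 (2019).
\bibitem{BGHOP} P. Butt\`a, B. Goddard, T. M. Hodgson, M. Ottobre and K. J. Painter, Non-mean-field Vicsek-type models for collective behaviour, arXiv:2206.06776 (2022).
\bibitem{CH} R. G. Casten and C. J. Holland, Instability results for reaction diffusion equations with Neumann boundary conditions, \emph{J. Differential Equations} 27 (1978).
\bibitem{CBV} A. Czir\'ok, A.-L. Barab\'asi and T. Vicsek, Collective motion of self-propelled particles: kinetic phase transition in one dimension, \emph{Phys. Rev. Lett.} 82 (1999).
\bibitem{EFK} G. B. Ermentrout, S. E. Folias and Z. P. Kilpatrick, Spatiotemporal pattern formation in neural fields with linear adaptation, in \emph{Neural Fields}, Springer (2014).
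\bibitem{GPY} J. Garnier, G. Papanicolaou and T.-W. Yang, Mean field model for collective motion bistability, \emph{Discrete Contin. Dyn. Syst. B} 24 (2019).
\bibitem{GH} P. Grover and M. Huo, Phase transition in a kinetic mean-field game model of inertial self-propelled agents, \emph{Chaos} 34 (2024), 123111.
\bibitem{Henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Springer (1981).
\bibitem{KKO} K. Kolodina, V. Kostrykin and A. Oleynik, Existence and stability of periodic solutions in a neural field equation, arXiv:1712.09688 (2017).
\bibitem{Martin} D. Martin, H. Chat\'e, C. Nardini, A. Solon, J. Tailleur and F. van Wijland, Fluctuation-induced phase separation in metric and topological models of collective motion, \emph{Phys. Rev. Lett.} 126 (2021).
\bibitem{MT} S. Motsch and E. Tadmor, A new model for self-organized dynamics and its flocking behavior, \emph{J. Stat. Phys.} 144 (2011).
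\bibitem{Peshkov} A. Peshkov, S. Ngo, E. Bertin, H. Chat\'e and F. Ginelli, Continuous theory of active matter systems with metric-free interactions, \emph{Phys. Rev. Lett.} 109 (2012).
\bibitem{Risken} H. Risken, \emph{The Fokker--Planck Equation}, 2nd ed., Springer (1989).
\bibitem{Shv} R. Shvydkoy, Environmental averaging, arXiv:2211.00117 (2022).
\end{thebibliography}
\end{document}
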